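\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{$N$-soliton states of FPU lattices with solitary waves of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite sum of supersonic solitary waves of a
Fermi--Pasta--Ulam lattice with distinct speeds is approached, as $t\to\infty$,
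by an exact solution. The waves may be large or unstable and may travel in either
direction. The solutions that converge exponentially form a family with one
parameter for each unstable Floquet multiplier. If the waves are nondegenerate,
every solution that converges in $l^2$ belongs to this family, and uniqueness
holds exactly when no wave has an unstable multiplier. We also construct solutions
of finite energy with infinitely many solitary waves. Mizumachi proved existence
and uniqueness for small co-propagating waves in the KdV regime.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
We construct and classify the multi-soliton solutions of the FPU lattice
\begin{equation*}
\ddot q(t,n)=V'(q(t,n+1)-q(t,n))-V'(q(t,n)-q(t,n-1)),\qquad n\in\Z,
\end{equation*}
assuming only that
\begin{equation}
\label{eq:H}\tag{H}
V\in C^3(\R;\R),\qquad V(0)=V'(0)=0,\qquad V''(0)=1.
\end{equation}
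Let $S$ be the shift $Sf=f(\cdot+1)$. For $u=(r,p)=((S-1)q,\dot q)$ the equation
reads
\begin{equation}
\label{eq:FPU}
\dot u=JH'(u),\qquad
J=\begin{pmatrix}0&S-1\\ 1-S^{-1}&0\end{pmatrix},\qquad
H(u)=\sum_{n\in\Z}\Bigl(\frac12p(n)^2+V(r(n))\Bigr).
\end{equation}
Here $H'(u)=(V'(r),p)$ and $H''(u)=\diag(V''(r),1)$ act pointwise. By a
\emph{solitary wave} of speed $c$, $|c|>1$, we mean a nonzero
$\phi\in C^1(\R;\R^2)$ such that
\begin{equation}
\label{eq:profile}
c\phi'+JH'(\phi)=0,\qquad \phi(\pm\infty)=0.
\end{equation}
Then $\phi(n-ct)$ solves \eqref{eq:FPU}. The profile decays at every exponential
rate less than $\alpha(c)$, the positive root of $|c|\alpha=2\sinh(\alpha/2)$
(Claim \ref{cl:decay}).

Solitary waves exist for large classes of potentials, by the work of Friesecke
and Wattis \cite{FW}. Their stability is known for near-sonic waves (Friesecke
and Pego \cite{FP1,FP2,FP3,FP4}), for the Toda lattice (Mizumachi and Pego
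\cite{MP}), and for high-energy waves of Lennard-Jones type chains (Herrmann and
Matthies \cite{HM}). Numerical computations indicate that other waves are
unstable \cite{CKVX}.

For nonintegrable lattices, the constructions of multi-solitons known to us are
confined to the KdV regime. Hoffman and Wayne \cite{HW1} obtained solutions that
tend to two small counter-propagating waves. Mizumachi \cite{Mi3} proved existence
and uniqueness for $N$ co-propagating waves of speeds $1+(k_j\eps)^2/6$, where
$0<k_1<\dots<k_N$ are fixed first and $\eps$ is then taken small. His proof rests
on the linear stability of $N$-soliton like solutions \cite{Mi2}, which is derived
from that of KdV $N$-solitons.

More is known for partial differential equations. Martel \cite{Ma} proved
existence and uniqueness for subcritical and critical generalized KdV equations,
and Combet \cite{Co} classified the multi-solitons in the supercritical case. For
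Klein--Gordon equations, C\^ote and Martel \cite{CM} constructed multi-solitons
from arbitrary bound states, and Friederich \cite{Fr} and Chen and Jendrej
\cite{CJ2} classified those made of ground states. These works use the
variational structure given by a conserved momentum, which is not available on
the lattice.

Our results involve two integers attached to a solitary wave. For $c>1$, let $M$
be the map $v(0)\mapsto Sv(1/c)$ defined by the linearized equation
\begin{equation}
\label{eq:lin}
\dot v=JH''(\phi(\cdot-ct))v.
\end{equation}
Let $l^2_a$ be the space with norm $\|e^{a\cdot}v\|_{l^2}$. For $0<a<\alpha(c)$,
the spectrum of $M$ on $l^2_a$ in $\{|\zeta|\ge1\}$ consists of finitely many
eigenvalues, which do not depend on $a$ (Lemma \ref{lem:floquet}). Counting
algebraic multiplicities, put
$$
d(\phi)=\#\{\text{eigenvalues with }|\zeta|>1\},\qquad
\nu(\phi)=\#\{\text{eigenvalues with }|\zeta|=1\}.
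$$
One always has $\nu(\phi)\ge2$ (Claim \ref{cl:family}). We call $\phi$
\emph{nondegenerate} if $\nu(\phi)=2$.

On $l^2$, the operator $M$ has exactly $d(\phi)$ eigenvalues in the open unit
disc. If one of them has modulus $e^{-\lambda/c}$, we call $\lambda$ a
\emph{decay exponent} of $\phi$. A real solution of \eqref{eq:lin} that starts in
the sum of the generalized eigenspaces of this modulus is a \emph{mode of
exponent $\lambda$}. These notions are carried over to $c<-1$ by the reflection
\begin{equation}
\label{eq:reflection}
(r(n),p(n))\mapsto(r(-n-1),-p(-n)),
\end{equation}
which preserves \eqref{eq:FPU} and reverses speeds.

Let $\phi_1,\dots,\phi_N$ be solitary waves with distinct speeds
$c_1,\dots,c_N$, let $\gamma_j\in\R$, and put
$$
U_j(t)=\phi_j(\cdot-c_jt-\gamma_j),\qquad U=\sum_{j=1}^NU_j,\qquad
d=\sum_{j=1}^Nd(\phi_j).
$$
The modes of $U_j$ are the corresponding time translates of those of $\phi_j$.
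Let $\lambda_1<\dots<\lambda_m$ be all the decay exponents of the $N$ waves. Let
$Z_k$ be the space of sums $z=\sum_jz^j$, where $z^j$ is zero or a mode of $U_j$
of exponent $\lambda_k$. Then $\sum_k\dim Z_k=d$, and nonzero elements of $Z_k$
decay like $e^{-\lambda_kt}$ up to a polynomial factor.

We consider solutions in $C^1([T,\infty);l^2)$ for some $T$, and identify two of
them if they agree for large $t$. Let $\cS$ be the set of solutions of
\eqref{eq:FPU} such that $\|u(t)-U(t)\|_{l^2}=O(e^{-\beta t})$ for some
$\beta>0$. Our first result makes no assumption on the size or the spectrum of the
waves.

\begin{theorem}
\label{thm:1}
Assume \eqref{eq:H}, and let $\phi_1,\dots,\phi_N$ be any solitary waves with
distinct speeds and $\gamma_1,\dots,\gamma_N$ any phases.
\begin{enumerate}
\item[(i)] There is a solution $u$ of \eqref{eq:FPU} such that
$\|u(t)-U(t)\|_{l^2}=O(e^{-\beta t})$ for every
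$$\beta<\beta_*:=\min_{i\ne j}\alpha(c_i)|c_i-c_j|.$$
\item[(ii)] There is a bijection $\mathbf z\mapsto u_{\mathbf z}$ from
$Z_1\times\dots\times Z_m\cong\R^d$ onto $\cS$ with the following property. If
$k$ is the first index at which $\mathbf z$ and $\mathbf z'$ differ, then for some
$\eta>0$,
$$
\|u_{\mathbf z}(t)-u_{\mathbf z'}(t)-(z_k(t)-z_k'(t))\|_{l^2}
=O(e^{-(\lambda_k+\eta)t}).
$$
In particular, $\cS$ has exactly one element if and only if $d=0$.
\end{enumerate}
\end{theorem}

The second result shows that exponential convergence is automatic.

\begin{theorem}
\label{thm:2}
Assume \eqref{eq:H}, let $\phi_1,\dots,\phi_N$ be solitary waves with distinct
speeds, and let $u$ be a solution of \eqref{eq:FPU}.
\begin{enumerate}
\item[(a)] Suppose that all $\phi_j$ are nondegenerate and that
\begin{equation}
\label{eq:modconv}
\lim_{t\to\infty}\Bigl\|u(t)-\sum_{j=1}^N\phi_j(\cdot-y_j(t))\Bigr\|_{l^2}=0
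\end{equation}
for some $C^1$ functions $y_j$ with $\dot y_j(t)\to c_j$. Then the limits
$\gamma_j=\lim_{t\to\infty}(y_j(t)-c_jt)$ exist, and $u\in\cS$ for these phases.
\item[(b)] For arbitrary $\phi_j$, if $\|u(t)-U(t)\|_{l^2}=O(t^{-K})$ with
$K>\max_j\nu(\phi_j)$, then $u\in\cS$.
\end{enumerate}
\end{theorem}

Thus, for nondegenerate waves, Theorem \ref{thm:1} describes all solutions with
$\|u(t)-U(t)\|_{l^2}\to0$. To apply this we use the following property of a wave
with $c>1$. For $c<-1$ it refers to the reflected wave.
\begin{itemize}
\item[(L)] There are $a\in(0,\alpha(c))$ and a subspace of $l^2_a$ of codimension
at most two such that every solution of \eqref{eq:lin} starting in this subspace
satisfies $\|e^{a(\cdot-ct)}v(t)\|_{l^2}\to0$ as $t\to\infty$.
\end{itemize}
This is a weak form of the linear stability hypothesis of \cite{FP2}, where the
subspace is given by two symplectic orthogonality conditions. It is known in the
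following cases.
\begin{itemize}
\item If $V\in C^4$ and $V'''(0)\ne0$, there is $c_*=c_*(V)>1$ such that the
near-sonic waves of \cite{FP1} exist and satisfy (L) for $1<c<c_*$
(\cite{FP4}; see also \cite{HW2}).
\item Every soliton of the Toda lattice satisfies (L) \cite{MP}.
\item The high-energy waves of \cite{HM} satisfy the eigenvalue criterion of
\cite{FP3}, and hence (L). The singularity of the potentials in \cite{HM} is
harmless, since Theorems \ref{thm:1} and \ref{thm:2} only involve $V$ near the
ranges of the waves.
\end{itemize}

\begin{corollary}
\label{cor:unique}
Assume \eqref{eq:H}. If $\phi_1,\dots,\phi_N$ have distinct speeds and satisfy
{\rm(L)}, then for any phases there is exactly one solution of \eqref{eq:FPU} with
$\|u(t)-U(t)\|_{l^2}\to0$. It obeys the bound of Theorem \ref{thm:1}\,{\rm(i)}.
If $V\in C^4$ and $V'''(0)\ne0$, this applies to the near-sonic waves for every
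$N$ and all distinct speeds with $1<|c_j|<c_*(V)$.
\end{corollary}

Corollary \ref{cor:unique} extends the existence and uniqueness theorem of
\cite{Mi3} even for small waves. The threshold $c_*$ does not depend on $N$ or on
the ratios of the numbers $|c_j|-1$, and both directions are allowed. For the
speeds of \cite{Mi3} one has $\alpha(c_j)\sim2k_j\eps$, so for each fixed small
$\eps$ we also recover the exponential rate stated there. The corollary further
allows near-sonic and high-energy waves to be combined.

The construction also yields states with infinitely many waves. For nonlinear
Schr\"odinger equations, infinite trains with large relative speeds were found by
Le Coz, Li and Tsai \cite{LLT}.

\begin{theorem}
\label{thm:3}
Assume \eqref{eq:H}. Let $\phi_1,\phi_2,\dots$ be solitary waves with speeds
$c_1>c_2>\dots>1$ and $\sum_j\sup_y\|\phi_j(\cdot-y)\|_{l^2}^2<\infty$. Then there
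are phases $\gamma_j$ such that $\sum_{j=1}^\infty U_j(t)$ converges in $l^2$
uniformly in $t\ge0$, and \eqref{eq:FPU} has a solution on $[0,\infty)$ with
$$\lim_{t\to\infty}\Bigl\|u(t)-\sum_{j=1}^\infty U_j(t)\Bigr\|_{l^2}=0.$$
\end{theorem}

For the near-sonic waves of \cite{FP1}, the summability condition holds when
$\sum_j(c_j-1)^{3/2}<\infty$.

\begin{remark}
For degenerate waves we do not exclude solutions that converge more slowly than
in Theorem \ref{thm:2}\,(b). We do not compute $d(\phi)$ or $\nu(\phi)$ for any
new wave. The phases in Theorem \ref{thm:3} must decrease sufficiently fast. Our
constants depend on the waves, and we do not track them as $|c_j|\to1$. Solutions
extend to all $t\in\R$ whenever conservation of $H$ bounds the $l^2$ norm, for
example when they are small.
\end{remark}

The paper is arranged as follows. In Section \ref{sec:linear} we invert the
linearization around $U$ on exponentially decaying functions of time, by patching
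together the inverses for the single waves. Section \ref{sec:existence} proves
Theorems \ref{thm:1} and \ref{thm:3}. In Section \ref{sec:uniqueness} we prove
Theorem \ref{thm:2} by removing the waves one at a time, starting with the slowest
in each direction. Each step needs linear estimates for one wave only, and no
convexity of $V$. The appendix contains two facts about the profiles.

Several ingredients come from earlier work. The use of exponential weights is due
to Pego and Weinstein \cite{PW}. The Floquet theory modulo shifts and the use of
the phase as a time variable come from \cite{FP2,FP3}. The monotonicity argument
adapts those of Martel and Merle \cite{MM} and Martel \cite{Ma}, and a lattice
version appears in \cite{Mi1}. The form of the parametrization in Theorem
\ref{thm:1}\,(ii) follows Combet \cite{Co}. Exponential dichotomies for several
moving potentials were obtained by another method in \cite{CJ1}, and uniqueness in
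classes with a polynomial rate was studied in \cite{CF,Fr}.

From now on $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the norm and inner product of
$l^2=l^2(\Z;\R^2)$, and spaces are complexified in spectral statements. Profiles
are restricted to $\Z$ when regarded as sequences. Estimates such as
$w=O(e^{-\beta t})$ refer to the $l^2$ norm as $t\to\infty$, unless another norm is
indicated.

\section{Linearization around $N$-soliton like states}
\label{sec:linear}
Let $\phi$ be a solitary wave with $c>1$. Put $A(y)=JH''(\phi(\cdot-y))$, and let
$\Phi(y,y')$ be the evolution operator of $c\,\pd_yv=A(y)v$. It is bounded on each
$l^2_b$, $b\in\R$, and
\begin{equation}
\label{eq:periodic}
S\Phi(y+1,y'+1)=\Phi(y,y')S,\qquad M=S\Phi(1,0),\qquad M^k=S^k\Phi(k,0)
\quad(k\in\Z).
\end{equation}

\begin{lemma}
\label{lem:floquet}
Let $0<a<\alpha(c)$.
\begin{enumerate}
\item[(i)] The spectrum of $M$ on $l^2_a$ in $\{|\zeta|\ge1\}$ consists of
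finitely many isolated eigenvalues of finite multiplicity. These eigenvalues and
their generalized eigenspaces do not depend on $a$.
\item[(ii)] The spectrum of $M$ on $l^2_{-a}$ in $\{|\zeta|\le1\}$ consists of
their reciprocals, which are isolated and have the same multiplicities.
\item[(iii)] In $\{|\zeta|<1\}$, the operator $M$ has the same spectrum and
generalized eigenspaces on $l^2$ as on $l^2_{-a}$. These eigenspaces lie in
$l^2_b$ for all sufficiently small $|b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $l^2_b$ the Fourier symbol of $J$ is
$$
2\sinh(\omega/2)\begin{pmatrix}0&e^{\omega/2}\\ e^{-\omega/2}&0\end{pmatrix},
\qquad \omega=i\xi-b,\quad \xi\in\R,
$$
and the matrix is an involution. Hence $J$ is invertible on $l^2_b$ for $b\ne0$,
and $M_0=Se^{J/c}$ satisfies
\begin{equation}
\label{eq:free}
\|M_0^k\|_{B(l^2_b)}\le C_b\exp\bigl(-kb+2c^{-1}|k|\sinh(|b|/2)\bigr),
\qquad k\in\Z.
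\end{equation}
So $M_0$ on $l^2_a$ and $M_0^{-1}$ on $l^2_{-a}$ have spectral radius less than
one. By Duhamel's formula,
$$
M_1:=M-M_0=c^{-1}S\int_0^1e^{(1-y)J/c}J\bigl(H''(\phi(\cdot-y))-I\bigr)
\Phi(y,0)\,dy.
$$
Claim \ref{cl:decay} shows that $M_1$ is compact from $l^2_b$ to $l^2_{b'}$
whenever $|b-b'|<\alpha(c)$. The analytic Fredholm theorem now gives the first
assertion of (i). Since $M$ is invertible, it also shows that the spectrum of $M$
on $l^2$ in the open unit disc consists of isolated eigenvalues of finite
multiplicity.

Suppose that $|b-b'|<\alpha(c)$ and that the same Neumann series for
$(M_0-\zeta)^{-1}$, in powers of $M_0$ or of $M_0^{-1}$, converges on both $l^2_b$
and $l^2_{b'}$. If $v\in l^2_b$ and $w=(M-\zeta)v\in l^2_{b'}$, then
$$v=(M_0-\zeta)^{-1}(w-M_1v)\in l^2_{b'}.$$
By induction along Jordan chains, the generalized eigenspaces at $\zeta$ in the two
spaces coincide. By \eqref{eq:free}, this applies if $|\zeta|\ge1$ and
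$b,b'\in(0,\alpha(c))$. It also applies if $|\zeta|<1$, $b=0$, and either $b'=-a$
or $|b'|$ is small. This proves (i) and (iii).

Since $J$ is skew-symmetric and $H''$ is symmetric, $\la v,J^{-1}w\ra$ is constant
along solutions $v\in l^2_a$, $w\in l^2_{-a}$ of \eqref{eq:lin}. This pairing is
also invariant under $S$. Therefore $M^{-1}$ on $l^2_{-a}$ is similar to the
transpose of $M$ on $l^2_a$, which gives (ii).
\end{proof}

We record three consequences of Lemma \ref{lem:floquet} and \eqref{eq:periodic}.
First, there is $b>0$ such that each nonzero mode $z^j$ of $U_j$ of exponent
$\lambda_k$ satisfies, for $t\ge0$,
\begin{equation}
\label{eq:mode}
|z^j(t,n)|\le C(1+t)^de^{-\lambda_kt}e^{-b|n-c_jt|},\qquad
\|z^j(t)\|\ge C^{-1}e^{-\lambda_kt}.
\end{equation}
As the speeds are distinct, $\la z^i,z^j\ra=O(e^{-(2\lambda_k+\eta)t})$ for
$i\ne j$ and some $\eta>0$. Hence the sum defining $Z_k$ is direct,
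$\sum_k\dim Z_k=d$, and
\begin{equation}
\label{eq:lower}
\liminf_{t\to\infty}e^{\lambda_kt}\|z(t)\|>0\quad\text{for }z\in Z_k\setminus\{0\}.
\end{equation}

Second, let $P_-$, $P_0$, $P_+$ be the spectral projections of $M$ on $l^2_{-a}$
for $|\zeta|<1$, $|\zeta|=1$, $|\zeta|>1$. Put
$$
P_\iota(y)=\Phi(y,0)P_\iota\Phi(0,y),\qquad |v|_y=\|e^{-a(\cdot-y)}v\|.
$$
Then $P_\iota(y+1)=S^{-1}P_\iota(y)S$, $|v|_{y+1}=|Sv|_y$ and
$c\,\pd_yP_\iota=[A,P_\iota]$. There is $b>0$ such that
\begin{equation}
\label{eq:tri}
\begin{aligned}
|\Phi(y,y')P_-(y')v|_y&\le Ce^{-b(y-y')}|v|_{y'}&&(y\ge y'),\\
|\Phi(y,y')P_+(y')v|_y&\le Ce^{-b(y'-y)}|v|_{y'}&&(y\le y'),\\
|\Phi(y,y')P_0(y')v|_y&\le C(1+|y-y'|)^{\nu(\phi)-1}|v|_{y'}&&(y,y'\in\R).
\end{aligned}
\end{equation}

Third, suppose that $\beta>0$ is not a decay exponent of $\phi_j$, and let
$\Phi_j(t,s)$ be the evolution operator of $\dot v=JH''(U_j)v$ on $l^2$. The
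spectral projection for $|\zeta|<e^{-\beta/|c_j|}$, transported by the flow, gives
projections $\Pi_j(t)$ of rank at most $d(\phi_j)$ with
\begin{equation}
\label{eq:dich}
\begin{aligned}
\|\Phi_j(t,s)\Pi_j(s)\|_{B(l^2)}&\le Ce^{-(\beta+\eta)(t-s)}&&(t\ge s),\\
\|\Phi_j(t,s)(I-\Pi_j(s))\|_{B(l^2)}&\le Ce^{(\beta-\eta)(s-t)}&&(t\le s).
\end{aligned}
\end{equation}
Here $C$ and $\eta>0$ do not depend on $\gamma_j$.

For $T\ge0$, let $Y_\beta(T)$ be the space of $v\in C([T,\infty);l^2)$ with
$$\|v\|_{Y_\beta}=\sup_{t\ge T}e^{\beta t}\|v(t)\|<\infty.$$
A \emph{coefficient} is a bounded, norm continuous family $D(t)$ of operators of
multiplication by diagonal matrices $D(t,n)$. We write $L[D]=\pd_t-JD$ and
$L_W=L[H''(W)]$. A \emph{right inverse} of $L[D]$ is a bounded operator $G$ on
$Y_\beta(T)$ such that $Gf$ is $C^1$ and $L[D]Gf=f$ for all $f$. By
\eqref{eq:dich},
\begin{equation}
\label{eq:green}
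G_jf(t)=\int_T^t\Phi_j(t,s)\Pi_j(s)f(s)\,ds
-\int_t^\infty\Phi_j(t,s)(I-\Pi_j(s))f(s)\,ds
\end{equation}
is a right inverse of $L_{U_j}$, with norm bounded independently of $T$ and
$\gamma_j$. A solution of $L_{U_j}v=0$ in $Y_\beta(T)$ takes values in the range of
$\Pi_j(t)$. Hence
\begin{equation}
\label{eq:left}
v=G_jL_{U_j}v\quad\text{if $v,\dot v\in Y_\beta(T)$ and $\Pi_j(T)v(T)=0$.}
\end{equation}

Since $J$ is bounded, such inverses can be patched together with slowly varying
cutoffs.

\begin{lemma}
\label{lem:glue}
Let $D,D_1,\dots,D_N$ be coefficients bounded by $C_0$, and suppose that each
$L[D_j]$ has a right inverse $G_j$ on $Y_\beta(T)$ of norm at most $C_0$. Let
$\chi_j\in C^1([T,\infty);l^\infty(\Z;\R))$ satisfy $\sum_j\chi_j^2=1$, and put
$$
\delta=\max_j\sup_{t\ge T,\;n\in\Z}
\bigl(|\pd_t\chi_j|+|(S-1)\chi_j|+|\chi_j(D-D_j)|\bigr).
$$
Then $L[D]\chi_j-\chi_jL[D_j]$ and $L[D_j]\chi_j-\chi_jL[D]$ have norm at most
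$C\delta$ on $Y_\beta(T)$. If $\delta\le\delta_0$, then $L[D]$ has a right inverse
of norm at most $2NC_0$. The constants $C$ and $\delta_0>0$ depend only on $N$ and
$C_0$.
\end{lemma}

\begin{proof}
The first assertion follows from
$$L[D]\chi_j-\chi_jL[D_j]=\pd_t\chi_j+[\chi_j,J]D_j-J(D-D_j)\chi_j$$
and from the same identity with $D$ and $D_j$ exchanged. So
$G=\sum_j\chi_jG_j\chi_j$ satisfies $L[D]G=I+E$ with $\|E\|\le NC_0C\delta$. If
this is at most $1/2$, then $G(I+E)^{-1}$ is the required inverse.
\end{proof}

\begin{proposition}
\label{prop:inverse}
Let $D$ be a coefficient with $\|D(t)-H''(U(t))\|_{B(l^2)}\to0$, and let
$\beta\in(0,\infty)\setminus\{\lambda_1,\dots,\lambda_m\}$. For all large $T$, the
operator $L[D]$ has a right inverse on $Y_\beta(T)$ whose norm is bounded
independently of $T$, and its kernel in $Y_\beta(T)$ has dimension at most $d$.
\end{proposition}

\begin{proof}
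Choose smooth functions $\theta_j$ on $\R$ such that $\sum_j\theta_j^2=1$, each
$\theta_j'$ has compact support, and $\theta_j$ vanishes near $c_i$ for $i\ne j$.
Apply Lemma \ref{lem:glue} with $\chi_j(t,n)=\theta_j(n/t)$ and $D_j=H''(U_j)$. The
derivatives and differences of $\chi_j$ are $O(1/t)$, and $U_i\to0$ uniformly on
the support of $\chi_j$ for $i\ne j$. Thus $\delta\to0$ as $T\to\infty$, which
gives the right inverse.

Suppose that $v\in Y_\beta(T)$, $L[D]v=0$ and $\Pi_j(T)\chi_j(T)v(T)=0$ for all
$j$. By \eqref{eq:left} and Lemma \ref{lem:glue},
$$
\|\chi_jv\|_{Y_\beta}=\|G_j(L_{U_j}\chi_j-\chi_jL[D])v\|_{Y_\beta}
\le C\delta\|v\|_{Y_\beta}.
$$
Since $v=\sum_j\chi_j^2v$, we get $v=0$ if $T$ is large. We have imposed at most
$d$ linear conditions, so the kernel has dimension at most $d$.
\end{proof}

\section{Existence and parametrization of $N$-soliton like solutions}
\label{sec:existence}
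We first turn approximate solutions into exact ones.

\begin{lemma}
\label{lem:correct}
For each $C_0$ there is $\eps_0>0$ with the following property. Let $T\ge0$,
$\beta>0$ and $W\in C^1([T,\infty);l^2)$ with $\sup_t\|W(t)\|\le C_0$. Suppose that
$L_W$ has a right inverse $G$ on $Y_\beta(T)$ of norm at most $C_0$, and that
$$\eps:=\|\dot W-JH'(W)\|_{Y_\beta}\le\eps_0.$$
Then \eqref{eq:FPU} has a solution $u$ on $[T,\infty)$ with
$\|u-W\|_{Y_\beta}\le2C_0\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal N(v)=J\{H'(W+v)-H'(W)-H''(W)v\}$. Since $V\in C^3$ and
$l^2\subset l^\infty$, on the unit ball of $Y_\beta(T)$ we have
$$
\|\mathcal N(v)-\mathcal N(v')\|_{Y_\beta}
\le C(\|v\|_{Y_\beta}+\|v'\|_{Y_\beta})\|v-v'\|_{Y_\beta}.
$$
For small $\eps_0$, the map $v\mapsto G(JH'(W)-\dot W+\mathcal N(v))$ is therefore
a contraction of the ball of radius $2C_0\eps$. If $v$ is its fixed point, then
$u=W+v$ solves \eqref{eq:FPU}.
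\end{proof}

\begin{corollary}
\label{cor:correct}
Let $W\in C^1([T_0,\infty);l^2)$ satisfy $\|W-U\|\to0$ and
$\dot W-JH'(W)=O(e^{-\mu t})$ with $\mu>0$. For each $\beta\in(0,\mu)$ there is a
solution $u$ of \eqref{eq:FPU} with $u-W=O(e^{-\beta t})$.
\end{corollary}

\begin{proof}
Increasing $\beta$ slightly, we may assume that it is not a decay exponent. The
norm of $\dot W-JH'(W)$ in $Y_\beta(T)$ is $O(e^{-(\mu-\beta)T})$. So Proposition
\ref{prop:inverse} and Lemma \ref{lem:correct} apply for large $T$.
\end{proof}

We will use repeatedly that, for $w,w'$ in a bounded subset of $\R^2$,
\begin{equation}
\label{eq:cross}
|H'(w+w')-H'(w)-H'(w')|\le C|w||w'|.
\end{equation}
For $z\in Z_k$, write $w\simeq_kz$ if $w-z=O(e^{-(\lambda_k+\eta)t})$ for some
$\eta>0$. By \eqref{eq:mode}, this implies $w\simeq_{k'}0$ for $k'<k$.

\begin{lemma}
\label{lem:difference}
Let $u\in\cS$.
\begin{enumerate}
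\item[(i)] For each $k$ and $z\in Z_k$ there is $u'\in\cS$ with $u'-u\simeq_kz$.
\item[(ii)] If $u'\in\cS$ and $u'\ne u$, then $u'-u\simeq_kz$ for some $k$ and some
nonzero $z\in Z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a coefficient such that $D-H''(U)$ decays exponentially in $B(l^2)$, and
let $z=\sum_jz^j\in Z_k$. By \eqref{eq:mode}, the products $|U_i||z^j|$ with
$i\ne j$ decay at a rate greater than $\lambda_k$. Hence, for some $\eta>0$,
\begin{equation}
\label{eq:Lz}
L[D]z=\sum_jJ(H''(U_j)-D)z^j=O(e^{-(\lambda_k+\eta)t}).
\end{equation}
For (i), put $W=u+z$. Then $\dot W-JH'(W)=L_uz+O(\|z\|^2)$. Apply \eqref{eq:Lz}
with $D=H''(u)$ and then Corollary \ref{cor:correct}.

For (ii), the difference $w=u'-u$ solves $L[D]w=0$ with
$D=\int_0^1H''(u+\theta w)\,d\theta$. Given $z\in Z_k$, let $G$ be the right inverse
of Proposition \ref{prop:inverse} for some $\beta$ slightly larger than
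$\lambda_k$. By \eqref{eq:Lz}, the function $w_z=z-GL[D]z$ solves $L[D]w_z=0$, and
$w_z\simeq_kz$.

Letting $z$ run through bases of $Z_1,\dots,Z_m$, we obtain $d$ solutions on a
common half-line. Every nontrivial linear combination of them is $\simeq_kz$ for
some $k$ and some nonzero $z\in Z_k$. So they are linearly independent by
\eqref{eq:lower}. For small $\beta>0$, these solutions and $w$ all lie in
$Y_\beta(T)$. By Proposition \ref{prop:inverse}, $w$ is a linear combination of
them, and the combination is nontrivial because $w\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $N=1$, then $u=U$ satisfies (i). Let $N\ge2$. By \eqref{eq:cross} and Claim
\ref{cl:decay},
$$
\|\dot U-JH'(U)\|\le C\sum_{i\ne j}\bigl\||U_i||U_j|\bigr\|=O(e^{-\mu t})
\quad\text{for every }\mu<\beta_*.
$$
So for each $\beta\in(0,\beta_*)$, Corollary \ref{cor:correct} gives a solution
$u^\beta=U+O(e^{-\beta t})$. Choose $\beta_0\in(0,\beta_*)$ such that
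$[\beta_0,\beta_*)$ contains no $\lambda_k$, and let $\beta\in(\beta_0,\beta_*)$.
By Lemma \ref{lem:difference}\,(ii) and \eqref{eq:lower}, the difference
$u^\beta-u^{\beta_0}$ is either zero or $\simeq_kz$ with $\lambda_k\ge\beta_0$, and
then $\lambda_k\ge\beta_*$. In both cases it is $O(e^{-\beta t})$. Thus
$u^{\beta_0}$ satisfies (i).

To prove (ii), fix $u_\emptyset\in\cS$. Using Lemma \ref{lem:difference}\,(i),
choose successively $u_{z_1,\dots,z_k}\in\cS$ with
$$u_{z_1,\dots,z_k}-u_{z_1,\dots,z_{k-1}}\simeq_kz_k.$$
The map $\mathbf z\mapsto u_{z_1,\dots,z_m}$ has the stated asymptotic property,
and it is injective by \eqref{eq:lower}.

Now let $u\in\cS$. Suppose that $z_1,\dots,z_{k-1}$ have been chosen with
$u-u_{z_1,\dots,z_{k-1}}\simeq_{k-1}0$, where no condition is imposed if $k=1$. By
Lemma \ref{lem:difference}\,(ii) and \eqref{eq:lower}, this difference is
$\simeq_kz_k$ for some $z_k\in Z_k$, possibly zero. Then
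$u-u_{z_1,\dots,z_k}\simeq_k0$. After $m$ steps, Lemma \ref{lem:difference}\,(ii)
and \eqref{eq:lower} force $u=u_{z_1,\dots,z_m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $\gamma_1=0$ and $u_1=U_1$. Suppose that $u_N$ solves \eqref{eq:FPU} on
$[0,\infty)$ and that $u_N-\sum_{j\le N}U_j$ decays exponentially. Let $c=c_{N+1}$,
and for $\gamma\le-1$ put
$$U^\gamma=\phi_{N+1}(\cdot-ct-\gamma),\qquad W=u_N+U^\gamma.$$
By \eqref{eq:cross}, $\|\dot W-JH'(W)\|\le C\||u_N||U^\gamma|\|$. Since $c<c_N$, the
right side is at most $Ce^{-\mu t}$, with $C$ and $\mu>0$ independent of $\gamma$.
It also tends to zero as $\gamma\to-\infty$, uniformly on bounded time intervals.
Fix $\beta\in(0,\mu)$ that is not a decay exponent of $\phi_1,\dots,\phi_{N+1}$.
Then
\begin{equation}
\label{eq:trainerror}
\|\dot W-JH'(W)\|_{Y_\beta(0)}\to0\quad\text{as }\gamma\to-\infty.
\end{equation}

By \eqref{eq:green}, $L_{U^\gamma}$ has a right inverse on $Y_\beta(0)$ bounded
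independently of $\gamma$. The operator $L_{u_N}$ has one on $Y_\beta(T)$ for large
$T$, by Proposition \ref{prop:inverse}. Solving the linear equation backward on
$[0,T]$ gives one on $Y_\beta(0)$.

To patch these two inverses, put $\sigma=(c+c_N)/2$, $\kappa=(c_N-c)/4$ and
$$
\chi_i(t,n)=\theta_i\Bigl(\frac{n-\sigma t-\gamma/2}{\kappa t+|\gamma|/4}\Bigr),
\qquad i=1,2.
$$
Here $\theta_1,\theta_2$ are smooth and nonnegative, $\theta_1^2+\theta_2^2=1$,
$\theta_1=0$ on $(-\infty,-1]$, and $\theta_2=0$ on $[1,\infty)$. The derivatives
and differences of $\chi_i$ are $O(1/|\gamma|)$. On the support of $\chi_1$ we have
$n-ct-\gamma\ge|\gamma|/4$, so $U^\gamma\to0$ uniformly there as
$\gamma\to-\infty$. On the support of $\chi_2$ we have $n\le c_Nt+\gamma/4$, so
$u_N\to0$ uniformly there. Indeed, for large $t$ this follows from
$\|u_N-\sum_{j\le N}U_j\|\to0$, and for bounded $t$ from the continuity of $u_N$ in
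$l^2$. By Lemma \ref{lem:glue}, $L_W$ has a right inverse on $Y_\beta(0)$ that stays
bounded as $\gamma\to-\infty$.

Take $\gamma_{N+1}=\gamma$ sufficiently negative. Then \eqref{eq:trainerror} and
Lemma \ref{lem:correct} give a solution $u_{N+1}=u_N+U_{N+1}+w_N$ on $[0,\infty)$
such that, with $\beta_N=\beta$,
$$
\|w_N(t)\|\le2^{-N}e^{-\beta_Nt},\qquad
\sum_{j\le N}|\la U_j(t),U_{N+1}(t)\ra|\le2^{-N}\qquad(t\ge0).
$$
This completes the induction.

The second bound and the summability hypothesis show that $\sum_jU_j$ converges in
$l^2$ uniformly in $t\ge0$. Hence $u_N$ converges uniformly to
$u=\sum_jU_j+\sum_jw_j$, which solves \eqref{eq:FPU}. Finally,
$\sum_j\|w_j(t)\|\to0$ by dominated convergence.
\end{proof}

\section{Exponential convergence and uniqueness}
\label{sec:uniqueness}
Call $u\in C^1([T,\infty);l^2)$ an \emph{approximate solution} if
$$f:=\dot u-JH'(u)=O(e^{-\mu t})\quad\text{for some }\mu>0.$$
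We prove Theorem \ref{thm:2} for approximate solutions, with the conclusion that
$u-U$ decays exponentially. In this form it can be proved by induction on $N$. In
case (b) we put $y_j(t)=c_jt+\gamma_j$, so that \eqref{eq:modconv} holds in both
cases. In particular, $u$ is bounded in $l^2$. Below, $\mu>0$ may decrease and $T$
may increase from line to line.

Let $N\ge1$. After relabelling, and after the reflection \eqref{eq:reflection} if
necessary, we may assume that $c_1$ is the smallest positive speed. Write
$\phi=\phi_1$, $c=c_1$ and $y=y_1$. We first show that $u$ decays exponentially
behind this wave.

\begin{lemma}
\label{lem:behind}
There is $\kappa>0$ such that $|u(t,n)|\le Ce^{-\kappa(y(t)-n)}$ for $t\ge T$ and
$n\ge-1$.
\end{lemma}

\begin{proof}
Fix $1<\sigma<\min_j|c_j|$ and $0<\alpha<\log\sigma$, and let
$\omega(x)=(1+e^{\alpha x})^{-1}$. Then $\omega'<0$,
$|\omega'(x)|\le\alpha e^{-\alpha|x|}$ and $|\omega''|\le\alpha|\omega'|$. Therefore
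$$
0\le\omega(x)-\omega(x+1)\le e^\alpha\min\{|\omega'(x)|,|\omega'(x+1)|\}.
$$
Write $u(t,n)=(r_n,p_n)$ and $h_n=\frac12p_n^2+V(r_n)$. Then
$$
\dot h_n=V'(r_n)p_{n+1}-V'(r_{n-1})p_n+(V'(r_n),p_n)\cdot f(t,n).
$$
Let $\xi(t)$ be a line of slope $\pm\sigma$, and put
$E_\xi=\sum_n\omega(n-\xi)h_n$. Summing by parts and using
$2|V'(r_n)p_{n+1}|\le V'(r_n)^2+p_{n+1}^2$, we get
$$
\pm\dot E_\xi\ge\sum_n|\omega'(n-\xi)|
\Bigl\{\sigma h_n-\frac{e^\alpha}2\bigl(V'(r_n)^2+p_n^2\bigr)\Bigr\}-Ce^{-\mu t}.
$$
Since $e^\alpha<\sigma$, there is $\delta>0$ such that the expression in braces is
nonnegative and $h_n\ge|u(t,n)|^2/4$ whenever $|u(t,n)|\le\delta$. By
\eqref{eq:modconv}, for $t\ge T$ we have $|u(t,n)|\le\delta$ outside the set $B(t)$
of sites within a fixed distance of some $y_j(t)$. Hence
\begin{equation}
\label{eq:mono}
\pm\dot E_\xi\ge-C\sum_je^{-\alpha|y_j(t)-\xi(t)|}-Ce^{-\mu t}.
\end{equation}

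Let $t_0\ge T$ and $0\le X\le y(t_0)$. For $t\ge t_0$ put
$$\xi_+(t)=y(t_0)-X+\sigma(t-t_0),\qquad \xi_-(t)=-\sigma t.$$
Then $\xi_-\le0\le\xi_+$. If $T$ is large, there is $\theta>0$, independent of
$t_0$ and $X$, such that
\begin{equation}
\label{eq:gaps}
y_j-\xi_+\ge X+\theta(t-t_0)\quad\text{if }c_j>0,\qquad
\xi_--y_j\ge\theta t\quad\text{if }c_j<0.
\end{equation}
The weight $\Omega(t,n)=\omega(n-\xi_+)-\omega(n-\xi_-)$ satisfies
$$0\le\Omega\le\min\{1,e^{-\alpha(n-\xi_+)},e^{-\alpha(\xi_--n)}\}.$$
By \eqref{eq:modconv} and \eqref{eq:gaps},
$E_{\xi_+}-E_{\xi_-}=\sum_n\Omega h_n\to0$ as $t\to\infty$. Integrating
\eqref{eq:mono} over $[t_0,\infty)$ gives
$$\sum_n\Omega(t_0,n)h_n(t_0)\le C(e^{-\alpha X}+e^{-\mu t_0}).$$
On $B(t_0)$, which has boundedly many sites, $\Omega(t_0,n)$ obeys the same bound
by \eqref{eq:gaps}. Consequently
$$\sum_n\Omega(t_0,n)|u(t_0,n)|^2\le C(e^{-\alpha X}+e^{-\mu t_0}).$$

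For $-1\le n\le y(t_0)$, take $X=y(t_0)-\max\{n,0\}$. Then
$\Omega(t_0,n)\ge\frac12-\omega(\sigma t_0-1)\ge\frac14$ and $X\le2ct_0$, which
gives the assertion. For $n>y(t_0)$ it follows from the boundedness of $u$.
\end{proof}

This decay places the right half of $u$ in the space $l^2_{-a}$ centered at the
wave, where \eqref{eq:tri} is available. Put $\tilde u=\one_{n\ge0}u$.

\begin{lemma}
\label{lem:local}
The limit $\gamma=\lim_{t\to\infty}(y(t)-ct)$ exists, and for some
$a\in(0,\alpha(c))$ and $\beta>0$,
$$|\tilde u(t)-\phi(\cdot-ct-\gamma)|_{ct}=O(e^{-\beta t}).$$
\end{lemma}

\begin{proof}
\emph{Step 1: localization.}
We may assume that $\kappa<\alpha(c)$. The error
$$\tilde f:=\pd_t\tilde u-JH'(\tilde u)=\one_{n\ge0}f+[\one_{n\ge0},J]H'(u)$$
is supported in $n\ge-1$. The commutator involves only $u(t,-1)$ and $u(t,0)$, so
$\|\tilde f\|=O(e^{-\mu t})$ by Lemma \ref{lem:behind}. Fix $a\in(0,\kappa)$ so
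small that $|\tilde f|_{y(t)}$ also decays exponentially. In case (a) we require in
addition that Claim \ref{cl:family} applies with this $a$. In case (b) we require
$a\le\kappa/K$.

Choose $\sigma_1>c$ less than all the other positive speeds, and put
$$\eps(t)=\|\one_{n\le\sigma_1t}(\tilde u(t)-\phi(\cdot-y(t)))\|.$$
Then $\eps(t)\to0$, and $\eps(t)=O(t^{-K})$ in case (b). For $X\ge0$, split $\Z$ at
$y(t)-X$ and at $\sigma_1t$. Lemma \ref{lem:behind} gives
$$
|\tilde u-\phi(\cdot-y)|_y\le C\bigl(e^{-(\kappa-a)X}+e^{aX}\eps(t)+e^{-\mu t}\bigr).
$$
Thus
\begin{equation}
\label{eq:small}
|\tilde u-\phi(\cdot-y)|_y\to0,\quad\text{and in case (b)}\quad
|\tilde u-\phi(\cdot-y)|_y=O(t^{1-K}),
\end{equation}
where for the second statement we take $X=(K/\kappa)\log t$.

The faster waves are not small, but they sit where the weight is exponentially
small. More precisely, if $v(t)$ is bounded in $l^2$ and $x(t)-y(t)$ is bounded,
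then
\begin{equation}
\label{eq:quad}
\bigl||v|^2\bigr|_x\le\sup_{n\le\sigma_1t}|v(t,n)|\;|v|_x+Ce^{-\mu t}.
\end{equation}

\emph{Step 2: modulation in case {\rm(a)}.}
Let $(\phi^s,c(s))$ and $\psi$ be as in Claim \ref{cl:family}. Let
$\ell(x)v\in\R^2$ be the coordinates of $P_0(x)v$ in the basis $\phi'(\cdot-x)$,
$\psi(\cdot-x)$. Then $\ell$ is $C^1$ with values in $B(l^2_{-a},\R^2)$, and
$\ell(x+1)=\ell(x)S$. The $C^1$ map
$$(x,s,w)\mapsto\ell(x)(w-\phi^s(\cdot-x))$$
vanishes at $(y,0,\phi(\cdot-y))$, and its Jacobian in $(x,s)$ there is
$\diag(1,-1)$. By periodicity, the implicit function theorem applies uniformly in
$y$. In view of \eqref{eq:small}, there are $C^1$ functions $x(t)$ and $s(t)$ with
$x-y\to0$ and $s\to0$ such that
$$
W=\phi^s(\cdot-x),\qquad v=\tilde u-W
$$
satisfy $P_0(x)v=0$, $|v|_x\to0$ and $\sup_{n\le\sigma_1t}|v|\to0$.

By \eqref{eq:profile} for $\phi^s$,
\begin{equation}
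\label{eq:v}
\dot v=\frac{\dot x}cA(x)v+g,
\end{equation}
where
\begin{align*}
g&=g_1-\dot s\,(\pd_s\phi^s)(\cdot-x)+(\dot x-c(s))(\phi^s)'(\cdot-x),\\
g_1&=J\{H'(W+v)-H'(W)-H''(\phi(\cdot-x))v\}
+\Bigl(1-\frac{\dot x}c\Bigr)A(x)v+\tilde f.
\end{align*}
Put $\Delta=|\dot s|+|\dot x-c(s)|$. Since $|\dot x-c|\le\Delta+C|s|$, the estimate
\eqref{eq:quad} gives
$$|g_1|_x\le o(1)(|v|_x+\Delta)+Ce^{-\mu t}.$$
Differentiating $P_0(x)v=0$ and using $c\,\pd_yP_0=[A,P_0]$, we find $P_0(x)g=0$.
Hence
$$0=\ell(x)g=\ell(x)g_1+(\dot x-c(s),-\dot s)+o(1)\Delta.$$
It follows that
\begin{equation}
\label{eq:g}
\Delta+|g|_x\le\eps_1(t)|v|_x+Ce^{-\mu t},\qquad \eps_1(t)\to0.
\end{equation}
In particular $\dot x\to c$, and we may assume $\dot x\ge1$.

In case (b) we simply take $x=y=ct+\gamma_1$, $v=\tilde u-\phi(\cdot-x)$ and
$\Delta=0$. Then \eqref{eq:v} and \eqref{eq:g} hold with $\eps_1(t)=O(t^{-K})$, by
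\eqref{eq:quad}.

\emph{Step 3: decay.}
By \eqref{eq:v}, for any $t,t_1\ge T$,
$$
v(t)=\Phi(x(t),x(t_1))v(t_1)+\int_{t_1}^t\Phi(x(t),x(t'))g(t')\,dt'.
$$
Apply $P_-(x(t))$ with $t_1=T$, and apply $P_+(x(t))$ and let $t_1\to\infty$. In
case (a) there is no $P_0$ component. In case (b), apply also $P_0(x(t))$ and let
$t_1\to\infty$. The boundary term is then $O(t_1^{\nu(\phi)-K})$, by \eqref{eq:tri}
and \eqref{eq:small}, so it tends to zero. Writing $\varrho(t)=|v(t)|_{x(t)}$, we
obtain
\begin{equation}
\label{eq:integral}
\varrho(t)\le Ce^{-b(t-T)}\varrho(T)
+C\int_T^\infty k(t,t')\bigl(\eps_1(t')\varrho(t')+e^{-\mu t'}\bigr)dt',
\end{equation}
with $C$ independent of $T$. Here
$$
k(t,t')=\begin{cases}e^{-b|t-t'|}&\text{in case (a)},\\
e^{-b|t-t'|}+\one_{t'>t}(1+t'-t)^{\nu(\phi)-1}&\text{in case (b)}.\end{cases}
$$

Fix $0<\beta<\min\{b,\mu\}$. For $\Theta>T$ let
$\rho_\Theta(t)=e^{\beta\min\{t,\Theta\}}$. This weight is nondecreasing, and
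$\rho_\Theta(t)\le e^{\beta|t-t'|}\rho_\Theta(t')$. Since $\eps_1\to0$, and since
$\eps_1=O(t^{-K})$ with $K>\nu(\phi)$ in case (b),
$$
\sup_{\Theta>T}\sup_{t\ge T}\int_T^\infty k(t,t')
\frac{\rho_\Theta(t)}{\rho_\Theta(t')}\eps_1(t')\,dt'\to0\quad\text{as }T\to\infty.
$$
The number $Q_\Theta=\sup_{t\ge T}\rho_\Theta\varrho$ is finite. For a fixed large
$T$, \eqref{eq:integral} gives $Q_\Theta\le C_T+Q_\Theta/2$ with $C_T$ independent
of $\Theta$. Letting $\Theta\to\infty$, we get $\varrho(t)=O(e^{-\beta t})$.

This settles case (b). In case (a), \eqref{eq:g} gives $\Delta=O(e^{-\beta t})$.
Since $s\to0$, we deduce in turn that $s=O(e^{-\beta t})$, that
$\dot x-c=O(e^{-\beta t})$, and that $x=ct+\gamma+O(e^{-\beta t})$ for some
$\gamma$. As $x-y\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We argue by induction on $N$, in the class of approximate solutions. If $N=0$, then
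$\|u(t)\|\to0$ and
$$\frac d{dt}H(u)=\la H'(u),f\ra=O(e^{-\mu t}).$$
Hence $\|u(t)\|^2\le4H(u(t))=O(e^{-\mu t})$ for large $t$.

Let $N\ge1$. Take $\gamma_1=\gamma$ from Lemma \ref{lem:local}, and put $w=u-U_1$.
By \eqref{eq:cross},
$$\|\dot w-JH'(w)\|\le\|f\|+C\bigl\||w||U_1|\bigr\|.$$
For $n\ge0$ we have $w=\tilde u-U_1$ and $|U_1(t,n)|\le Ce^{-a(n-ct)}$. For $n<0$ we
have $|U_1(t,n)|\le Ce^{-act}$. Thus
$$\bigl\||w||U_1|\bigr\|\le C|\tilde u-U_1|_{ct}+Ce^{-act}\|w\|,$$
which decays exponentially by Lemma \ref{lem:local}. So $w$ is an approximate
solution.

Since $y_1(t)-c_1t\to\gamma_1$, the function $w$ satisfies the hypothesis of (a),
respectively (b), with the waves $\phi_2,\dots,\phi_N$. By the induction
hypothesis, the remaining phases converge and
$w-\sum_{j\ge2}U_j=u-U$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Let $\phi$ satisfy (L). By \eqref{eq:periodic}, $M^kv\to0$ in $l^2_a$ for all $v$ in
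a subspace of codimension at most two. This subspace meets the finite dimensional
spectral subspace for $|\zeta|\ge1$ only at $0$. Hence $d(\phi)+\nu(\phi)\le2$, and
Claim \ref{cl:family} gives $d(\phi)=0$ and $\nu(\phi)=2$. By Theorem
\ref{thm:2}\,(a), every solution with $\|u-U\|\to0$ lies in $\cS$. By Theorem
\ref{thm:1}, $\cS$ has exactly one element.
\end{proof}

\appendix
\section{Decay and continuation of solitary waves}
Let $\phi=(R,Q)$ be a solitary wave with $c>1$, and put $\tau(x)=\max\{1-|x|,0\}$.
Integrating \eqref{eq:profile} gives
\begin{equation}
\label{eq:integrated}
cR(x)=-\int_x^{x+1}Q,\qquad cQ(x)=-\int_{x-1}^xV'(R),\qquad c^2R=\tau*V'(R).
\end{equation}
Conversely, a nonzero continuous solution $R$ of the last equation that vanishes at
infinity defines a solitary wave through the second equation. The decay below is
well known (cf.\ \cite{FP1}); we include a proof under \eqref{eq:H}.

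\begin{claim}
\label{cl:decay}
For $0<\alpha<\alpha(c)$, we have $|\phi(x)|+|\phi'(x)|\le Ce^{-\alpha|x|}$.
\end{claim}

\begin{proof}
We have $\tau*e^{-\alpha x}=\Gamma e^{-\alpha x}$ with
$\Gamma=(2\sinh(\alpha/2)/\alpha)^2\in(1,c^2)$. Choose $q\in(c^{-2},\Gamma^{-1})$.
Take $x_0$ such that $|V'(R)|\le qc^2|R|$ on $[x_0-1,\infty)$, and take $C$ such
that $f=|R|-Ce^{-\alpha x}\le0$ on $(-\infty,x_0]$. By \eqref{eq:integrated},
$f\le q\,\tau*f$ on $[x_0,\infty)$. Since $q<1$ and $f$ is bounded above, $f\le0$.
The argument at $-\infty$ is the same. The bounds for $Q$ and $\phi'$ follow from
\eqref{eq:integrated} and \eqref{eq:profile}.
\end{proof}

Fix $\alpha\in(0,\alpha(c))$ with $e^\alpha<c^2$. Let $\cC$ be the Banach space of
continuous functions with $\sup_xe^{\alpha|x|}|f(x)|<\infty$, and let $0<a<\alpha$.

\begin{claim}
\label{cl:family}
We have $\nu(\phi)\ge2$. If $\nu(\phi)=2$, there is a $C^1$ curve
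$s\mapsto(\phi^s,c(s))\in\cC^2\times\R$ of solitary waves and speeds with
$(\phi^0,c(0))=(\phi,c)$ and the following property. With
$\psi=\pd_s\phi^s|_{s=0}$, the sequences $\phi'(\cdot-y)$ and $\psi(\cdot-y)$ are
$C^1$ functions of $y$ in $l^2_{-a}$ and form a basis of the range of $P_0(y)$.
\end{claim}

By \eqref{eq:profile}, the map $s\mapsto(\phi^s)'\in\cC^2$ is then continuous, and
$(s,y)\mapsto\phi^s(\cdot-y)\in l^2_{-a}$ is $C^1$.

\begin{proof}
The map $F(\tilde R,\tilde c)=\tilde c^2\tilde R-\tau*V'(\tilde R)$ is $C^1$ from
$\cC\times\R$ to $\cC$. Its derivative at $(R,c)$ is
$$F'(f,b)=c^2f-\tau*(V''(R)f)+2cbR.$$
Convolution with $\tau$ has norm at most $e^\alpha<c^2$ on $\cC$, and
$f\mapsto\tau*((V''(R)-1)f)$ is compact by the Arzel\`a--Ascoli theorem. So $F'$ is
Fredholm of index one. We have $F'(R',0)=0$. As $\tau$ is even, this gives
$$\int F'(f,b)\,(V'(R))'\,dx=0\quad\text{for all }(f,b).$$
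The function $(V'(R))'$ is not zero, by \eqref{eq:integrated}. Thus $F'$ is not
onto, and $\dim\ker F'\ge2$.

Given $(f,b)\in\ker F'$, define $\psi=(f,g)$ by
$$cg(x)+bQ(x)=-\int_{x-1}^xV''(R)f.$$
Then \eqref{eq:integrated} gives $cf(x)+bR(x)=-\int_x^{x+1}g$. Hence
$c\psi'+b\phi'+JH''(\phi)\psi=0$, and
\begin{equation}
\label{eq:jordan}
\Phi(y,0)\psi=\psi(\cdot-y)-\frac{by}c\,\phi'(\cdot-y),\qquad
\Phi(y,0)\phi'=\phi'(\cdot-y).
\end{equation}
In particular $(M-1)^2\psi=0$. If $\psi$ vanishes on $\Z$, then
$c\psi(n-y)=by\phi'(n-y)$ for all $n$ and $y$. Replacing $(n,y)$ by $(n+1,y+1)$
gives $b=0$, and then $\psi=0$ on $\R$. So $(f,b)\mapsto\psi|_\Z$ embeds $\ker F'$
into the range of $P_0$, and
$$2\le\dim\ker F'\le\nu(\phi).$$

Suppose now that $\nu(\phi)=2$. Then the embedding is onto, and the range of $F'$
has codimension one. Choose $g_0\in C_c^\infty(\R)$ with $\int g_0'V'(R)\,dx\ne0$.
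Then $g_0$ is not in the range of $F'$. By the implicit function theorem, the
solutions $(\tilde R,\tilde c,\theta)$ of $F(\tilde R,\tilde c)=\theta g_0$ near
$(R,c,0)$ form a $C^1$ surface with tangent plane $\ker F'\times\{0\}$.

On this surface $\tilde R$ is $C^1$ and $\tilde R'\in\cC$. Since $\tau$ is even,
$$
0=\int F(\tilde R,\tilde c)\,(V'(\tilde R))'\,dx=-\theta\int g_0'V'(\tilde R)\,dx.
$$
Hence $\theta=0$ near the base point, and the surface consists of solitary waves.
Take a $C^1$ curve in it whose tangent $(f,b)$ is independent of $(R',0)$. By
\eqref{eq:integrated}, $\pd_s\phi^s|_{s=0}$ is the function $\psi$ associated with
$(f,b)$ above, while $\phi'$ is associated with $(R',0)$. These two span the range
of $P_0$, and \eqref{eq:jordan} gives the assertion for every $y$.
\end{proof}

\end{document}
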